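\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,times}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Cl}{\mathrm{Cl}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cone}{cone}

\title{On the indecomposable summands of unit lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

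\begin{document}

\begin{abstract}
We bound the indecomposable summands of the $S$-units of any Galois extension of number fields in terms of only the Galois group and the rank of the $S$-class group. We show that the hypothesis on the class group and the order of growth of the bound are both optimal, and deduce an estimate for the number of independent Minkowski $S$-units.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group of order $g$, let $p$ be any prime and let $P$ be a Sylow $p$-subgroup of $G$. By a \emph{$G$-pair} $(L/K,S)$ we mean a Galois extension of number fields whose group is identified with $G$, together with a finite set $S$ of places of $K$ that contains the archimedean places. Such a pair gives rise to the $\Z_p[G]$-lattice $U_{L,S}:=\Z_p\otimes(\cO_{L,S}^\times/\mu_L)$, where $\mu_L$ is the group of roots of unity of $L$, and to the Sylow $p$-subgroup $A_{L,S}$ of the $S$-class group of $L$.

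The largest $m$ for which $\F_p[G]^m$ is a direct summand of $U_{L,S}/pU_{L,S}$ is the number $m_{L/K,S}$ of independent Minkowski $S$-units, an invariant that matters in the theory of class field towers \cite{HMR}. One would like to know both this number and the other indecomposable summands of $U_{L,S}$. The difficulty is that there are infinitely many indecomposable $\Z_p[G]$-lattices unless $P$ is cyclic of order dividing $p^2$ (see \cite{HR} and \cite[\S33]{CR}).

For odd $p$, Burns \cite{Burns} and Kumon and Lim \cite{KL} bound the rank of the whole non-projective part of the unit lattice, in terms of a class group of $L(\zeta_p)$ and the number of places that are $p$-adic, ramified or in $S$. (A further refinement by Burns for $p$-extensions, based on the work of Ritter and Weiss, is described in the introduction of \cite{LL}; see also \cite{BL}.) This rank does grow with the ramification. Burns, Lim and Maire \cite[Th.~1.1]{BLM} discovered that a finiteness statement can hold regardless. They show that only finitely many indecomposable lattices occur in the $U_{L,S}$ under four assumptions: $p$ is odd, $G$ is a fixed cyclic $p$-group, $\mathrm{Norm}_{L/K}(\mu_L)=\mu_K$, and $A_{E,S}$ is cyclic for every intermediate field $E$.

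We remove the first three assumptions and weaken the fourth. Write $d(X):=\dim_{\F_p}X/pX$ for an abelian group $X$, let $b$ be the number of subgroups of $G$, and set
\[
c_G:=6bg^6,\qquad h_{L/K,S}:=d\bigl(\hat H^0(P,A_{L,S})\bigr)\le d(A_{L,S}).
\]

\begin{theorem}\label{main}
For every $G$-pair $(L/K,S)$, each indecomposable direct summand of $U_{L,S}$ has rank at most $c_G(1+h_{L/K,S})$. In particular, for each $r$, the $G$-pairs with $d(A_{L,S})\le r$, or merely with $h_{L/K,S}\le r$, give rise to only finitely many isomorphism classes of indecomposable summands.
\end{theorem}

More precisely, $U_{L,S}$ is the direct sum of a projective module, of explicit lattices attached to individual places, and of one lattice of rank at most $c_G(1+h_{L/K,S})$ (Theorem \ref{structure}). From this we derive a finiteness theorem over $\Z[G]$ (Corollary \ref{integral}) and a formula for $m_{L/K,S}$ with error at most $2c_G(1+h_{L/K,S})$ (Corollary \ref{mink}).

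Some hypothesis on class groups is needed. Indeed, Kataoka and Ozaki \cite{KO} show that, if $p$ is odd and $G$ is a $p$-group, then every lattice allowed by Herbrand's theorem is a unit lattice up to free summands, and they give variants for $S$-units and other groups. Our second result says exactly which hypotheses can replace cyclicity.

\begin{theorem}\label{iff}
Let $\mathcal A$ be a class of finite abelian $p$-groups that is closed under taking quotients. The following conditions are equivalent.
\begin{itemize}
\item[(i)] The lattices $U_{L,S}$ of the $G$-pairs with $A_{L,S}\in\mathcal A$ have only finitely many indecomposable direct summands, up to isomorphism.
\item[(ii)] Either $d$ is bounded on $\mathcal A$, or $P$ is cyclic of order dividing $p^2$.
\end{itemize}
\end{theorem}

The bound in Theorem \ref{main} is also best possible, apart from the value of $c_G$, which we have not tried to optimise. Let $\cI(r)$ be the set of isomorphism classes of indecomposable summands of the $U_{L,S}$ with $d(A_{L,S})\le r$.

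\begin{theorem}\label{growth}\
\begin{itemize}
\item[(i)] The set $\cI(r)$ contains every indecomposable $\Z_p[G]$-lattice of rank at most $r/g$, and none of rank greater than $c_G(r+1)$.
\item[(ii)] Assume that $P$ is not cyclic of order dividing $p^2$, and let $r\to\infty$. Then the largest rank of a lattice in $\cI(r)$ is $\asymp r$, and
\[
\log|\cI(r)|\asymp\begin{cases} r&\text{if }P\cong(\Z/2)^2,\\ r^2&\text{if }P\not\cong(\Z/2)^2\text{ and }P\not\cong\Z/8.\end{cases}
\]
\end{itemize}
\end{theorem}

The single case $P\cong\Z/8$ is missing from the last formula: there we prove only that $r\ll\log|\cI(r)|\ll r^2$. By claim (i), what remains in that case is purely a question about $\Z_2[\Z/8]$-lattices.

The proof of Theorem \ref{main} combines the Tate sequence of Ritter and Weiss \cite{RW} with an idea from \cite[\S3]{BLM}, namely that many places with the same local behaviour must satisfy linear relations. In \cite{BLM} these are relations between ideal classes, which are exploited through Yakovlev's theory for cyclic groups. We find them instead between morphisms in the stable category of $\Z_p[G]$, where they split off direct summands for any $G$.

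We close with some notation. The group of a Galois extension $F/E$ is written $G(F/E)$, the augmentation ideal of $\Z[\Gamma]$ is written $\fa(\Gamma)$, and $X_p:=\Z_p\otimes X$. We set $\cU_{L,S}:=(\cO_{L,S}^\times)_p$ and write $\rk$ for $\Z_p$-rank. Implied constants depend only on $G$.

\section{Hypotheses and examples}\label{hyp}

Fix a $G$-pair $(L/K,S)$. Let $R_{L/K}$ be the set of places of $K$ that ramify in $L$, and put $\Sigma:=S\cup R_{L/K}$. Let $H_{L,S}$ be the maximal unramified abelian extension of $L$ in which the places above $S$ split completely. Then $\cG:=G(H_{L,S}/K)$ is an extension of $G$ by the $S$-class group $\Cl_{L,S}$.

For each $v\in\Sigma$ we fix an embedding $\overline K\to\overline{K_v}$. It determines a place $w$ of $L$, decomposition and inertia groups $G_v$ and $I_v$ in $G$ and, for finite $v$, a Frobenius coset $\phi_vI_v$. We set
\[
\Gamma_v:=\begin{cases}G_v&\text{if }v\in S,\\ \{(x,n)\in G_v\times\Z: x\in\phi_v^nI_v\}&\text{if }v\notin S.\end{cases}
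\]
For $v\notin S$ this is the image of the Weil group of $K_v$ in $G(L_w^{\rm nr}/K_v)$, where $L_w^{\rm nr}$ is the maximal unramified extension of $L_w$. The completion of $H_{L,S}$ at the chosen place equals $L_w$ if $v\in S$, and lies in $L_w^{\rm nr}$ otherwise. So restriction defines a homomorphism
\[
\rho_v:\Gamma_v\to\cG
\]
that lifts the projection $\Gamma_v\to G$.

We make no assumption on these data. The finiteness statement in Theorem \ref{main} requires only that $h_{L/K,S}$ be bounded, as it is in the following families.

\begin{examples}\
\begin{itemize}
\item[(i)] All pairs considered in \cite[Th.~1.1]{BLM} have $h_{L/K,S}\le1$.
\item[(ii)] For any $L/K$, however ramified, one can choose $S$ with $A_{L,S}=0$ whose finite places all split completely in $L$.
\item[(iii)] One has $d(A_{L,S})\le d(\Cl_L)$ for all $S$. By the Ferrero--Washington theorem \cite{FW}, one may therefore let $L$ run through the layers of the cyclotomic $\Z_p$-extension of an abelian number field, with $S$ arbitrary.
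\item[(iv)] If $A_{L,S}$ is cohomologically trivial, then $h_{L/K,S}=0$, whatever the rank of $A_{L,S}$.
\end{itemize}
\end{examples}

\section{Galois cohomology}

This section recalls the construction of Ritter and Weiss \cite{RW}. We include the argument because we need the sequence in a form that displays the maps $\rho_v$.

For a group $\Gamma$ equipped with a homomorphism to $G$, Gruenberg's translation module is
\[
Y(\Gamma):=\Z[G]\otimes_{\Z[\Gamma]}\fa(\Gamma).
\]
It is functorial for homomorphisms over $G$.

\begin{lemma}\label{translation}
Assume that $\Gamma\to G$ has image $H$ and abelian kernel $N$.
\begin{itemize}
\item[(i)] For each $G$-module $B$, the group $\Hom_G(Y(\Gamma),B)$ is the group of cocycles $Z^1(\Gamma,B)$.
\item[(ii)] There is a functorial exact sequence $0\to\Ind_H^GN\to Y(\Gamma)\to\Ind_H^G\fa(H)\to0$.
\item[(iii)] If $N_0\subseteq N$ is normal in $\Gamma$, then $0\to\Ind_H^GN_0\to Y(\Gamma)\to Y(\Gamma/N_0)\to0$ is exact.
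\end{itemize}
\end{lemma}

\begin{proof}
Claim (i) holds because $\Hom_\Gamma(\fa(\Gamma),B)=Z^1(\Gamma,B)$. For (ii), tensor the sequence $0\to\fa(\Gamma)\to\Z[\Gamma]\to\Z\to0$ with $\Z[G]$ and use $\mathrm{Tor}_1^{\Z[\Gamma]}(\Z[H],\Z)=H_1(N,\Z)=N$. Claim (iii) follows from (ii) by the snake lemma.
\end{proof}

We put $Y_v:=Y(\Gamma_v)_p$ for $v\in\Sigma$. The kernel of $\Gamma_v\to G$ is trivial if $v\in S$, and is $\Z$ with trivial action otherwise. Hence $Y_v$ is a lattice of rank at most $g$, and its character is
\begin{equation}\label{char}
\chi(Y_v)=\begin{cases}\chi_{\rm reg}-\Ind_{G_v}^G1&\text{if }v\in S,\\ \chi_{\rm reg}&\text{if }v\notin S.\end{cases}
\end{equation}
It is determined by $G_v$ in the first case and by $(I_v,\phi_v)$ in the second, so the $Y_v$ lie in at most $2bg$ isomorphism classes.

We define $\Lambda_v$ to be the kernel of a projective cover $Q_v\to Y_v$. This lattice has rank at most $g^2$ and no non-zero projective summand. The $\rho_v$ induce a homomorphism
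\[
\rho:\bigoplus_{v\in\Sigma}Y_v\to Y(\cG)_p.
\]

\begin{proposition}\label{tate}
There is an exact sequence of finitely generated $\Z_p[G]$-modules
\[
0\to\cU_{L,S}\to B\to F\oplus\bigoplus_{v\in\Sigma}Y_v\to Y(\cG)_p\to0
\]
in which $B$ is cohomologically trivial, $F$ is free, and the last map restricts to $\rho$.
\end{proposition}

\begin{proof}
We use the following facts from \cite[\S1]{Tate}. The relative Weil group $\cW$ of $L/K$ is the extension of $G$ by the id\`ele class group $C_L$ given by the fundamental class. Likewise, the Weil group $\cW_v$ of $L_w/K_v$ is the extension of $G_v$ by $L_w^\times$ given by the local fundamental class. There are homomorphisms $\theta_v:\cW_v\to\cW$ that extend $L_w^\times\to C_L$ and are compatible with the maps to Galois groups. By Tate's theorem \cite[Th.~3.1.4]{NSW}, the modules $Y(\cW)$ and $Y(\cW_v)$ are cohomologically trivial.

Put $N_v:=L_w^\times$ for $v\in S$ and $N_v:=\cO_{L_w}^\times$ for $v\in\Sigma\setminus S$, so that $\cW_v/N_v=\Gamma_v$. Let $J'$ be the product of the local unit groups at the places of $L$ not above $\Sigma$. These places are unramified, so $J'$ is cohomologically trivial. The group of $S$-id\`eles is $J:=J'\oplus\bigoplus_{v\in\Sigma}\Ind_{G_v}^GN_v$. The map $J\to C_L$ has kernel $\cO_{L,S}^\times$, and its image $D$ is the kernel of the surjection $\cW\to\cG$.

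Choose a free $\Z[G]$-module $F_0$ of finite rank and a map $F_0\to Y(\cW)$ whose composite with $Y(\cW)\to Y(\cG)$ is surjective. This map, the $\theta_v$ and the map $J'\to C_L\subseteq Y(\cW)$ give, by Lemma \ref{translation}, a commutative diagram with exact rows
\[
\begin{array}{ccccccccc}
0&\to&J&\to&J'\oplus F_0\oplus\bigoplus_vY(\cW_v)&\to&F_0\oplus\bigoplus_vY(\Gamma_v)&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&D&\to&Y(\cW)&\to&Y(\cG)&\to&0.
\end{array}
\]
The outer vertical maps are surjective, and hence so is the middle one. Its kernel is therefore cohomologically trivial. By the snake lemma this kernel is an extension of the kernel of the right hand map by $\cO_{L,S}^\times$, and so is finitely generated. It remains to tensor with $\Z_p$.
\end{proof}

The next observation will let us handle the roots of unity in \S\ref{opt} when $p=2$.

\begin{lemma}\label{basechange}
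Assume that $L/K$ is unramified and that the places in $S$ split completely in $L$. Let $K'/K$ be a finite extension linearly disjoint from $L$, put $L':=LK'$, and let $S'$ be the set of places of $K'$ above $S$. If the norm $\Cl_{L',S'}\to\Cl_{L,S}$ is bijective, then the norm $\cO_{L',S'}^\times\to\cO_{L,S}^\times$ induces isomorphisms on the Tate cohomology of every subgroup of $G$.
\end{lemma}

\begin{proof}
The inclusion of absolute Weil groups induces a homomorphism over $G$ from the Weil group of $L'/K'$ to that of $L/K$, and its restriction to $C_{L'}$ is the norm \cite[\S1]{Tate}. Both translation modules are cohomologically trivial, so Lemma \ref{translation}(ii) shows that the norm $C_{L'}\to C_L$ is bijective on Tate cohomology. The claim now follows from the five lemma, applied first to $0\to D\to C_L\to\Cl_{L,S}\to0$ and then to $0\to\cO_{L,S}^\times\to J\to D\to0$, together with their analogues for $L'$. Here we use that both groups of $S$-id\`eles are cohomologically trivial.
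\end{proof}

\section{Module structures}

\subsection{The stable category}

Let $\St_G$ be the quotient of the bounded derived category of finitely generated $\Z_p[G]$-modules by the perfect complexes. By \cite[Th.~4.4.1]{Buchweitz}, this triangulated category is equivalent to the category of $\Z_p[G]$-lattices modulo maps that factor through projectives. We use the following standard properties.

\begin{itemize}
\item[-] Short exact sequences of modules give exact triangles, and cohomologically trivial modules become zero.
\item[-] Each object $X$ is isomorphic to a lattice with no non-zero projective summand. This lattice is unique up to isomorphism of modules, and we write $\|X\|$ for its rank. In particular, the Krull--Schmidt theorem holds in $\St_G$.
\item[-] For a lattice $N$ and a module $B$ one has $\Hom_{\St_G}(N,B[i])=\hat H^i(G,\Hom_{\Z_p}(N,B))$. Thus morphisms $N\to B$ come from module homomorphisms, morphisms $N\to B[1]$ come from extensions, and $g$ annihilates every morphism.
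\item[-] Restriction and induction are exact functors. An object of $\St_H$, for $H\le G$, is a summand of the restriction of its induction to $G$. An object of $\St_G$ is a summand of the induction of its restriction to $P$, and it is zero if its Tate cohomology over $P$ vanishes in two consecutive degrees.
\end{itemize}

For a lattice $X$, the object $X[-1]$ is the kernel of $\Z[G]\otimes X\to X$ and $X[1]$ is the cokernel of $X\to\Z[G]\otimes X$. From this and the third property we obtain, for all objects $X$ and $Z$ and every exact triangle $X\to X'\to Z\to X[1]$,
\begin{equation}\label{ineq}
\|X[\pm1]\|\le g\|X\|,\qquad \|X'\|\le\|X\|+\|Z\|,\qquad d(\Hom_{\St_G}(X,Z))\le\|X\|\,\|Z\|.
\end{equation}

The first claim of the next lemma is a case of \cite[Prop.~2.1]{Burns}. We write $\mathrm{N}_P:=\sum_{x\in P}x$.

\begin{lemma}\label{size}\
\begin{itemize}
\item[(i)] If a $\Z_p[P]$-lattice $N$ has no non-zero free summand, then $\mathrm{N}_PN\subseteq pN$.
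\item[(ii)] Every finite $\Z_p[G]$-module $A$ satisfies $\|A\|\le g\cdot d(\hat H^0(P,A))$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\mathrm{N}_Py\notin pN$, then the map $\F_p[P]\to N/pN$ defined by $y$ is non-zero on the socle, and so is injective. Then $\Z_p[P]y$ is free and $N/\Z_p[P]y$ is torsion-free. Taking $\Z_p$-duals shows that $\Z_p[P]y$ is a direct summand, which proves (i).

For (ii), choose exact sequences $0\to N_1\to F\to A\to0$ and $0\to N_1\to F'\to N_2\to0$ of $\Z_p[P]$-modules with $F$ and $F'$ free and $N_2$ a lattice. Then $N_2\cong A$ in $\St_P$, and $N_2$ spans a free $\Q_p[P]$-module because $A$ is finite. The same is true of the lattice $N$ obtained by removing all free summands from $N_2$. By (i) we have $\mathrm{N}_PN\subseteq pN^P$, so
\[
\rk N=|P|\rk N^P=|P|\cdot d(\hat H^0(P,N))=|P|\cdot d(\hat H^0(P,A)).
\]
Finally, $A$ is a summand of $\Ind_P^GN$ in $\St_G$.
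\end{proof}

The following simple lemma is what makes our bounds independent of $\Sigma$.

\begin{lemma}\label{split}
Let $X'$ and $Z$ be objects of $\St_G$. Let $(X_i)_{i\in I}$ be a finite family of objects that lie in at most $s$ isomorphism classes and satisfy $\|X_i\|\le a$.
\begin{itemize}
\item[(i)] For each $f:\bigoplus_{i\in I}X_i\to Z$ there is a subset $T$ of $I$ with $|T|\le sa\|Z\|$ and
\[ \cone(f)\cong\cone(f_T)\oplus\bigoplus_{i\notin T}X_i[1].\]
\item[(ii)] For each $f:Z\to X'\oplus\bigoplus_{i\in I}X_i$ there is a subset $T$ of $I$ with $|T|\le sa\|Z\|$ and
\[ \cone(f)\cong\cone(f_T)\oplus\bigoplus_{i\notin T}X_i.\]
\end{itemize}
In both cases $f_T$ is obtained from $f$ by omitting the $X_i$ with $i\notin T$.
\end{lemma}

\begin{proof}
We prove (i), the proof of (ii) being dual. Identify all the $X_i$ in a given isomorphism class with one object $X$. The corresponding components $f_i$ of $f$ generate a subgroup of the finite abelian $p$-group $\Hom_{\St_G}(X,Z)$. By \eqref{ineq} and Nakayama's lemma, at most $a\|Z\|$ of them already generate this subgroup. We put their indices into $T$, and do the same for each class.

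Each remaining $f_i$ is an integral linear combination of components $f_j$ with $j\in T$ and $X_j=X_i$. After composing $f$ with a unipotent automorphism of its source, we may therefore assume that $f_i=0$ for all $i\notin T$, without changing $f_T$.
\end{proof}

\subsection{The proof of Theorem \ref{main}}

We prove the following more precise result.

\begin{theorem}\label{structure}
Let $(L/K,S)$ be a $G$-pair and put $h:=h_{L/K,S}$. There is a subset $T$ of $\Sigma$ and an isomorphism of $\Z_p[G]$-lattices
\[
U_{L,S}\cong Q\oplus E\oplus\bigoplus_{v\in\Sigma\setminus T}\Lambda_v
\]
in which $Q$ is projective, $E$ has no non-zero projective summand, $|T|\le4bg^4(1+h)$ and $\rk E\le c_G(1+h)$.
\end{theorem}

\begin{proof}
Proposition \ref{tate} gives an isomorphism in $\St_G$
\begin{equation}\label{key}
\cU_{L,S}\cong\cone(\rho)[-2].
\end{equation}
The target $Y(\cG)_p$ of $\rho$ is an extension of $\fa(G)_p$ by $A_{L,S}$. So Lemma \ref{size}(ii) and \eqref{ineq} give $\|Y(\cG)_p\|\le g(1+h)$. We apply Lemma \ref{split}(i) to $\rho$ with $s=2bg$ and $a=g$. Since $Y_v[-1]\cong\Lambda_v$, we obtain a set $T_0$ with $|T_0|\le2bg^3(1+h)$ and
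\[
\cU_{L,S}\cong E_0\oplus\bigoplus_{v\in\Sigma\setminus T_0}\Lambda_v,\qquad E_0:=\cone(\rho_{T_0})[-2].
\]
There is an exact triangle with first three terms $Y(\cG)_p[-2]\to E_0\to\bigoplus_{v\in T_0}\Lambda_v$, so that $\|E_0\|\le g^3(1+h)+g^2|T_0|$.

Next, $U_{L,S}$ is the cone of the inclusion $\iota:(\mu_L)_p\to\cU_{L,S}$. As $\mu_L$ is cyclic, Lemma \ref{size}(ii) gives $\|(\mu_L)_p\|\le g$. We apply Lemma \ref{split}(ii) to $\iota$ with $X'=E_0$, $s=2bg$ and $a=g^2$. This yields $T_1\subseteq\Sigma\setminus T_0$ with $|T_1|\le2bg^4$ such that, with $T:=T_0\cup T_1$,
\[
U_{L,S}\cong E\oplus\bigoplus_{v\in\Sigma\setminus T}\Lambda_v,\qquad E:=\cone(\iota_{T_1}).
\]
We have $|T|\le4bg^4(1+h)$ and
\[
\|E\|\le\|E_0\|+g^2|T_1|+g^2\le g^2|T|+2g^3(1+h)\le6bg^6(1+h).
\]
Represent $E$ by a lattice without projective summands. Then $E\oplus\bigoplus_{v\notin T}\Lambda_v$ has no projective summand either, so it is the non-projective part of $U_{L,S}$.
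\end{proof}

Indecomposable projectives have rank at most $g$, and each $\Lambda_v$ has rank at most $g^2$. The first assertion of Theorem \ref{main} thus follows from the Krull--Schmidt theorem. The second holds because there are only finitely many $\Z_p[G]$-lattices of any given rank \cite[\S24]{CR}. \qed

\subsection{Lattices over $\Z[G]$}

An argument of Jones \cite{Jones} gives the following global version.

\begin{corollary}\label{integral}
Fix $r$, and consider the $G$-pairs that satisfy $h_{L/K,S}\le r$ for every prime $p$ dividing $g$. Only finitely many isomorphism classes of indecomposable $\Z[G]$-lattices occur as direct summands of their modules $\cO_{L,S}^\times/\mu_L$.
\end{corollary}

\begin{proof}
We may assume $g>1$. Let $M$ be such a summand. By Theorem \ref{main}, the indecomposable summands of the $M_p$ with $p\mid g$ belong to a fixed finite list, of length $k$ say. Their multiplicities form a vector $e(M)\in\Z_{\ge0}^k$.

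Suppose that $e(N)\le e(M)$ in each coordinate for another such summand $N$. Then $N_p$ is a summand of $M_p$ for all $p\mid g$, so $M$ has a direct summand in the genus of $N$ \cite[Th.~31.12]{CR}. As $M$ is indecomposable, this forces $e(N)=e(M)$. The vectors $e(M)$ therefore form an antichain, which is finite by Dickson's lemma. Hence the ranks of the $M$ are bounded, and the Jordan--Zassenhaus theorem applies.
\end{proof}

\section{Optimality}\label{opt}

\subsection{Extensions with prescribed class group}

As in Kataoka and Ozaki \cite[\S4.2]{KO}, we first realise a group $\cG$ and then use $S$ to cut the class group down. We shall also need to prescribe ramification. In this subsection we put $\Gamma:=\Z/p\times\Z$, and we call a surjection from the Weil group of a non-archimedean local field onto $\Gamma$ \emph{standard} if its second component is the degree map. Such a map sends the inertia group onto $\Z/p$.

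\begin{lemma}\label{fields}
Let $\cG$ be a finite group and $(\rho_j)$ a finite, possibly empty, family of homomorphisms $\Gamma\to\cG$ that are injective on $\Z/p$. There is a Galois extension $M/K$ of totally real fields with group $\cG$ and with the following property. For each ramified place $v$, and a suitable place above it, the map from the Weil group of $K_v$ to $\cG$ is a standard surjection followed by some $\rho_j$. Moreover, every $j$ occurs for some $v$.
\end{lemma}

\begin{proof}
By weak approximation and Krasner's lemma, one can prescribe the completions of an \'etale algebra of given degree over a number field at any finite set of places. We use this twice.

Choose distinct primes $\ell_j\equiv1\pmod p$. Local class field theory gives a standard surjection $\lambda_j$ for $\Q_{\ell_j}$. Embed $\cG$ in a symmetric group $S_n$, so that $\rho_j\lambda_j$ defines an \'etale $\Q_{\ell_j}$-algebra of degree $n$. Take an \'etale $\Q$-algebra with these completions that is split at infinity and has, at further primes, unramified completions of every cycle type. A subgroup of $S_n$ meeting every conjugacy class is $S_n$ itself. So we obtain a totally real $S_n$-extension $M_0/\Q$ having, for each $j$, a place above $\ell_j$ at which the local homomorphism is exactly $\rho_j\lambda_j$. The place $v_j$ of $K_0:=M_0^{\cG}$ below it has completion $\Q_{\ell_j}$.

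Now choose an \'etale $K_0$-algebra $K$ of degree $|\cG|$ that is split at the real places and at the $v_j$, that has the same completion as $M_0$ at every other place ramified in $M_0/K_0$, and that is totally ramified at some finite place unramified in $M_0/K_0$. The last condition makes $K$ a field linearly disjoint from $M_0$ over $K_0$. The extension $M_0K/K$ is ramified exactly above the $v_j$ and has the required property.
\end{proof}

\begin{proposition}\label{realise}
Let $A$ be a finite $\Z_p[G]$-module.
\begin{itemize}
\item[(i)] There is a $G$-pair with $\Cl_{L,S}\cong A$ for which $A[-2]$ is a direct summand of $U_{L,S}$ in $\St_G$. One may assume that $L/K$ is unramified and that all places in $S$ split completely in $L$.
\item[(ii)] Let $H\le G$ be cyclic of order $p^3$, and let $f:\F_p[G/H]^k\to A$ be a morphism in $\St_G$. There is a $G$-pair with $\Cl_{L,S}\cong A$ for which $\cone(f)[-2]$ is a direct summand of $\cU_{L,S}$ in $\St_G$.
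\end{itemize}
\end{proposition}

\begin{proof}
Put $\cG:=A\rtimes G$. By Lemma \ref{translation}, the cocycle $(a,x)\mapsto(a,x-1)$ defines an isomorphism $Y(\cG)\cong A\oplus\fa(G)$.

Suppose that $M/K$ is an extension of totally real fields with group $\cG$ that is unramified over $L:=M^A$. Then $M$ lies in the Hilbert class field $H_L$ of $L$. By Chebotarev's theorem, each element of $G(H_L/M)$ is a Frobenius element at a place of $K$, and such a place splits completely in $M$. If $S$ contains one such place for each element, and all places in $S$ split completely in $M$, then $H_{L,S}=M$. In this case $\Cl_{L,S}\cong A$ and $Y_v=0$ for all $v\in S$.

(i) Let $M/K$ be the unramified extension that Lemma \ref{fields} provides for the empty family. Let $q$ be a prime unramified in $M$, and let $K'$, $L'$ and $M'$ be obtained from $K$, $L$ and $M$ by adjoining $\sqrt q$. Then $M'/K'$ is again unramified with group $\cG$. As $H_{L'}/K$ is Galois, we may apply Chebotarev's theorem over $K$ to $G(H_{L'}/M')$ as well. We can thus choose $S$ so that both $H_{L,S}=M$ and $H_{L',S'}=M'$, where $S'$ is the set of places of $K'$ above $S$.

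By \eqref{key} we have $\cU_{L,S}\cong A[-2]\oplus\fa(G)_p[-2]$. The norm on $S$-class groups corresponds to the restriction $G(M'/L')\to G(M/L)$, which is bijective. So, by Lemma \ref{basechange}, the norm $\cU_{L',S'}\to\cU_{L,S}$ is an isomorphism in $\St_G$. Since $\mu_{L'}=\{\pm1\}$ and $[L':L]=2$, this map factors through $U_{L',S'}$. Hence $\cU_{L,S}$, and with it $A[-2]$, is a summand of $U_{L',S'}$. The pair $(L'/K',S')$ is as required.

(ii) Let $\sigma$ generate $H$ and define $\pi:\Gamma\to G$ by $\pi(x,n):=\sigma^{p^2x+n}$. The kernel of $\pi$ is infinite cyclic, so $W:=Y(\Gamma)_p$ is a lattice. The subgroup $\Z$ of $\Gamma$ has index $p$ and maps onto $H$, and $Y(\Z)$ is free of rank one over $\Z[G]$. Comparing the sequences of Lemma \ref{translation}(ii) for $\Z$ and $\Gamma$ gives an exact sequence
\[
0\to\Z_p[G]\to W\to\F_p[G/H]\to0.
\]
Thus $W\cong\F_p[G/H]$ in $\St_G$, and $f$ is represented by module homomorphisms $f_1,\dots,f_k:W\to A$. Put $f_0:=0$, let $z_j\in Z^1(\Gamma,A)$ correspond to $f_j$, and define homomorphisms $\rho_j:=(z_j,\pi):\Gamma\to\cG$ for $0\le j\le k$.

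Take $M/K$ as in Lemma \ref{fields}. As $\pi$ is injective on $\Z/p$, the extension $M/L$ is unramified, and we choose $S$ as above. For each ramified place $v$, the standard surjection identifies $\Gamma_v$ with $\Gamma$ and $\rho_v$ with some $\rho_j$. So $\rho$ is a map from a sum of copies of $W$ to $A\oplus\fa(G)_p$. Its components are the maps $(f_j,\pi_*)$, each occurring at least once, where $\pi_*:W\to\fa(G)_p$ is induced by $\pi$.

By automorphisms of the source we can replace the repeated components by zero and then subtract $(f_0,\pi_*)$ from the other remaining ones. This exhibits $\rho$ as the direct sum of $f$, of $\pi_*$ and of a zero map. The claim now follows from \eqref{key}.
\end{proof}

\begin{remark}
If $p$ is odd and $G$ is a $p$-group, then \cite[Prop.~3.2]{KO} supplies an unramified extension with $\mu_p\not\subseteq L$ and $Y(\cG)_p\cong A\oplus\fa(G)_p$, where $S$ consists of the archimedean places alone. In this case the proof below shows that Theorem \ref{growth}(ii) also holds for the ordinary unit groups.
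\end{remark}

\subsection{The proof of Theorem \ref{iff}}

That (ii) implies (i) follows from Theorem \ref{main} and the theorem of Heller and Reiner quoted in the Introduction. Assume now that (ii) fails. Then $\mathcal A$ contains all elementary abelian $p$-groups. Moreover $G$ has a subgroup $H$ that is isomorphic to $(\Z/p)^2$, to the quaternion group $Q_8$ (with $p=2$), or to $\Z/p^3$.

Say that a family of objects has \emph{finite type} if its members have only finitely many indecomposable summands up to isomorphism. This property passes to summands and shifts, and is preserved by additive functors to Krull--Schmidt categories.

Suppose, for a contradiction, that the $U_{L,S}$ with $A_{L,S}$ elementary abelian have finite type. The object $\cU_{L,S}[1]$ is the cone of a morphism $U_{L,S}\to(\mu_L)_p[1]$ whose target $Z$ has $\|Z\|\le g^2$. By Lemma \ref{split}(i), $\cU_{L,S}$ is then the sum of a summand of $U_{L,S}$ and an object represented by a lattice of bounded rank. So the $\cU_{L,S}$ also have finite type. We now apply Proposition \ref{realise} to modules and morphisms induced from $H$, and then restrict to $H$. It follows that the following families have finite type in $\St_H$:
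\begin{itemize}
\item[(a)] all finite $\F_p[H]$-modules;
\item[(b)] if $H\cong\Z/p^3$, the cones of all morphisms $\F_p^k\to B$, with $B$ a finite $\F_p[H]$-module.
\end{itemize}

\emph{The case $H\cong(\Z/p)^2$.} Let $x,y$ be a basis of $H^2(H,\Z)$. Then $H^*(H,\F_p)$ is a free module over the polynomial ring $\F_p[x,y]$. For an irreducible form $\zeta\in\F_p[x,y]$ of degree $m$, let $B_\zeta$ be Carlson's module \cite{Carlson}, the kernel of the surjection of $\F_p[H]$-modules $\Omega^{2m}\F_p\to\F_p$ that represents $\zeta$. In large degrees, the long exact sequence identifies $H^{*+1}(H,B_\zeta)$ with $H^*(H,\F_p)/\zeta$. So $B_\zeta\ne0$ in $\St_H$. Moreover, in large degrees $\zeta$ annihilates the cohomology of $B_\zeta$, while any irreducible form $\zeta'$ prime to $\zeta$ acts injectively on it.

Cup products with integral classes are natural on $\St_H$. Hence a common summand of $B_\zeta$ and $B_{\zeta'}$ has no cohomology in large degrees, and so is zero. As there are infinitely many pairwise coprime $\zeta$, this contradicts (a).

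\emph{The cases $H\cong Q_8$ and $H\cong\Z/p^3$.} Let $X$ be a nilpotent Jordan block of size $k$. In the first case let $B_k:=(\F_2[\epsilon]/\epsilon^2)^k$, with two generators of $H$ acting as $1+\epsilon$ and $1+\epsilon X$, and let $H_0$ be the centre of $H$. In the second case let $B_k:=(\Z/p^2)^k$, with a generator acting as $1+pX$, and let $H_0$ be the subgroup of order $p^2$.

An endomorphism of $B_k$ commutes with $X$ modulo $\epsilon$, respectively modulo $p$. So $B_k$ has no non-trivial idempotent endomorphism, and is an indecomposable module. The group $H_0$ acts trivially on $B_k$ and its order annihilates $B_k$, so that $\hat H^0(H_0,B_k)=B_k$. As $\hat H^0(H_0,-)$ is an additive functor from $\St_H$ to finite $H$-modules, the $B_k$ do not have finite type in $\St_H$.

For $Q_8$ this contradicts (a). For $\Z/p^3$, the module $B_k$ is an extension of the trivial module $\F_p^k$ by itself, so $B_k[1]$ is the cone of a morphism $\F_p^k\to\F_p[1]^k$. Since $\F_p[H]$ is cohomologically trivial, $\F_p[1]$ is isomorphic in $\St_H$ to the $\F_p[H]$-module $\F_p[H]/\F_p[H]^H$. This contradicts (b). \qed

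\subsection{The proof of Theorem \ref{growth}}

The upper bound in claim (i) is Theorem \ref{main}. For the other assertion, let $N$ be an indecomposable lattice with $\rk N\le r/g$.

If $N$ is projective, take a pair as in Proposition \ref{realise}(i) with $A=0$, and add to $S$ one more place that splits completely in $L$. The new unit lattice surjects onto $\Z_p[G]$, and so has $N$ as a summand.

Otherwise, represent $N[1]$ by a lattice $N_1$ of rank at most $r$ and put $A:=N_1/gN_1$, so that $d(A)\le r$. As $g$ annihilates all morphisms in $\St_G$, we have $A\cong N_1\oplus N_1[1]$, and so $A[-2]\cong N[-1]\oplus N$. Proposition \ref{realise}(i) now shows that $N\in\cI(r)$. This proves (i).

Claim (ii) is thereby reduced to counting lattices. The resulting estimates are a quantitative form of the known division into tame and wild cases (see \cite{Dieterich}), and we prove them directly.

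Let $\nu_G(x)$ be the number of indecomposable $\Z_p[G]$-lattices of rank at most $x$. Every indecomposable $P$-lattice is a summand of the restriction of an indecomposable summand of its induction. Every indecomposable $G$-lattice is a summand of the induction of an indecomposable summand of its restriction. Hence
\[
\nu_P(x)\le gx\,\nu_G(gx),\qquad \nu_G(x)\le gx\,\nu_P(x),
\]
and an indecomposable $P$-lattice of rank $x$ yields an indecomposable $G$-lattice of rank between $x$ and $gx$. It is therefore enough to prove the following result.

\begin{proposition}
Assume that $P$ is not cyclic of order dividing $p^2$, and let $x\to\infty$.
\begin{itemize}
\item[(i)] For each $k\ge1$ there is an indecomposable $\Z_p[P]$-lattice of rank between $k$ and $k|P|$. Moreover $x\ll\log\nu_P(x)\ll x^2$.
\item[(ii)] If $P$ is neither $(\Z/2)^2$ nor $\Z/8$, then $\log\nu_P(x)\gg x^2$.
\item[(iii)] If $P\cong(\Z/2)^2$, then $\log\nu_P(x)\ll x$.
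\end{itemize}
\end{proposition}

\begin{proof}
By Maranda's theorem \cite[Th.~30.14]{CR}, a lattice is determined by its reduction modulo $p|P|$. Counting matrices, we find a constant $C$ such that $\nu_P(x)\le e^{Cx^2}$ for all $x\ge1$.

For the lower bounds we use a construction that goes back to Dade \cite{Dade}. A cyclic group of order $p^n$ has $n+1$ simple modules over $\Q_p$, and $(\Z/p)^2$ has $p+2$. So $P$ has at least four, and at least five unless it is $(\Z/2)^2$ or $\Z/p^3$. Take $s\in\{4,5\}$ of them, choose a cyclic sublattice $N_i\neq0$ in each, and put $N:=\bigoplus_{i=1}^sN_i^k$. Then $k\le\rk N\le k|P|$ and $N/\mathfrak mN=(\F_p^k)^s$, where $\mathfrak m$ is the maximal ideal of $\Z_p[P]$. For matrices $X_3=1,X_4,\dots,X_s\in\mathrm M_k(\F_p)$, let $M_X\subseteq N$ be the preimage of
\[
\{(a,\ a',\ a+X_3a',\ \dots,\ a+X_sa'):a,a'\in\F_p^k\}.
\]
By Nakayama's lemma, $M_X$ projects onto each $N_i^k$. A homomorphism $M_X\to M_{X'}$ respects isotypic components after tensoring with $\Q_p$, and so extends to an endomorphism of $N$ that preserves each $N_i^k$. On $N/\mathfrak mN$ it induces matrices $\gamma_1,\dots,\gamma_s$ with $\gamma_i=\gamma_1$ and $\gamma_iX_i=X_i'\gamma_2$ for $i\ge3$. As $X_3=X_3'=1$, all the $\gamma_i$ are equal, and they intertwine $X$ and $X'$.

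(i) Take $s=4$ and let $X_4$ have irreducible characteristic polynomial. Its commutant is a field, so an idempotent endomorphism of $M_X$ induces $0$ or $1$ on $N/\mathfrak mN$, and is therefore $0$ or $1$. Thus $M_X$ is indecomposable. Different polynomials give non-isomorphic lattices, and there are $\gg p^k/k$ of them.

(ii) It suffices to find, for each $k$, at least $p^{k^2}$ non-isomorphic lattices of rank $O(k)$, not necessarily indecomposable. Indeed, there are then at least $e^{cx^2}$ lattices of rank at most $x$, for some $c>0$ and all large $x$. For $\varepsilon>0$, such a lattice has at most $1/\varepsilon$ indecomposable summands of rank greater than $\varepsilon x$, and the ranks of its summands form one of at most $2^x$ sequences. Hence
\[
e^{cx^2}\le2^x\,\nu_P(x)^{1/\varepsilon}\,e^{C\varepsilon x^2},
\]
and we take $\varepsilon=c/2C$.

If we can take $s=5$, then the $M_X$ suffice, since the $p^{2k^2}$ pairs $(X_4,X_5)$ form at least $p^{k^2}$ orbits under conjugation. This leaves the case that $p$ is odd and $P=\langle\sigma\rangle$ has order $p^3$.

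Let $P_i$ be the subgroup of order $p^i$. A Yakovlev diagram consists of finite $(\Z/p^i)[P/P_i]$-modules $A_i$ for $1\le i\le3$, and of $P$-homomorphisms $\alpha_i:A_{i+1}\to A_i$ and $\beta_i:A_i\to A_{i+1}$ such that $\beta_i\alpha_i=p$ and $\alpha_i\beta_i$ is the norm of $P_{i+1}/P_i$. For a lattice $M$, the groups $H^1(P_i,M)$ with restriction and corestriction form such a diagram $\Delta(M)$. Yakovlev \cite{Yakovlev} (see also \cite[Prop.~4.1]{BLM}) proves that every diagram arises in this way, and that $\Delta(M)$ determines $M$ up to permutation summands.

Put $t:=\sigma-1$. Given $X,X'\in\mathrm M_{2k}(\F_p)$ and a $2k\times k$ matrix $X''$ over $\F_p$, set
\[
A_1=A_2:=(\F_p[t]/t^2)^{2k},\quad A_3:=\F_p^k,\quad \alpha_1:=tX,\quad\beta_1:=tX',\quad\alpha_2:=tX'',\quad\beta_2:=0.
\]
All composites of these maps vanish. So do the two norms, which are $t^{p(p-1)}$ and $t^{p-1}$, because $p\ge3$. We thus obtain $p^{10k^2}$ diagrams. An isomorphism between two of them acts on $(X,X',X'')$ through its reduction modulo $t$, which lies in $\mathrm{GL}_{2k}(\F_p)^2\times\mathrm{GL}_k(\F_p)$. This group has order less than $p^{9k^2}$, so there are at least $p^{k^2}$ isomorphism classes.

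It remains to realise each of these diagrams, $\Delta(M)$ say, by a lattice of rank $O(k)$. Since $H^1(P_i,M)=\Hom_{\St_P}(\Z_p[P/P_i],M[1])$, there is a permutation lattice $\Pi$ of rank $O(k)$ and a morphism $\Pi\to M[1]$ that is surjective on each $\hat H^0(P_i,-)$. Complete it to a triangle $M\to M'\to\Pi\to M[1]$ with $M'$ a lattice. As $H^1(P_i,\Pi)=0$, we have $\Delta(M')=0$, and so $M'$ is a permutation lattice. Lemma \ref{split}(i), applied to $M'\to\Pi$, shows that $M$ is the sum of a permutation lattice and a lattice $M_0$ of rank $O(k)$. Then $\Delta(M_0)\cong\Delta(M)$, as required.

(iii) We follow Butler \cite{Butler}. Let $e_1,\dots,e_4$ be the primitive idempotents of $\Q_2[P]$, and let $M$ be a lattice without free summands. Since $4e_i\equiv\mathrm N_P$ modulo $2\Z_2[P]$, Lemma \ref{size}(i) gives $2e_iM\subseteq M$. So $M$ lies between $2\tilde M$ and $\tilde M:=\bigoplus_ie_iM$. Isomorphisms of the spaces $e_iM/2e_iM$ lift to isomorphisms of the lattices $e_iM$. Hence $M$ is determined by the four maps $M/2\tilde M\to e_iM/2e_iM$. These form a representation over $\F_2$ of a quiver of type $\tilde D_4$, of total dimension at most $2\rk M$.

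By the classification in \cite{DR}, an indecomposable representation of this quiver is determined by its dimension vector, by at most one closed point of $\mathbb P^1_{\F_2}$ whose degree is bounded by the dimension, and by one of at most two further choices. So there are $e^{O(x)}$ indecomposable representations of dimension at most $x$, and hence $e^{O(x)}$ representations of dimension at most $x$ in all.
\end{proof}

This completes the proof of Theorem \ref{growth}. \qed

\section{Minkowski units}

Theorem \ref{structure} also determines $m_{L/K,S}$, up to an error that does not depend on $K$, on $S$ or on the ramification except through $h_{L/K,S}$. For a simple $\F_p[G]$-module $V$ we set
\[
\delta_V:=\sum_{v\in S}\bigl(\dim H^0(G_v,V)-\dim H^1(G_v,V)\bigr)-\sum_{v\in R_{L/K}\setminus S}\dim H^1(I_v,V)^{G_v},
\]
where dimensions are taken over $\F_p$.

\begin{corollary}\label{mink}
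For every $G$-pair $(L/K,S)$ one has
\[
\Bigl|\,m_{L/K,S}-\min_V\frac{\delta_V}{\dim V}\Bigr|\le2c_G(1+h_{L/K,S}),
\]
where $V$ runs over the simple $\F_p[G]$-modules.
\end{corollary}

\begin{proof}
We use the notation of Theorem \ref{structure}. A summand $\F_p[G]^m$ of $U_{L,S}/pU_{L,S}$ lifts to an injection $\Z_p[G]^m\to U_{L,S}$ with torsion-free cokernel, and this splits. So $m_{L/K,S}$ is the largest $m$ for which $\Z_p[G]^m$ is a summand of $Q$. In other words, it is the integer part of $\min_V\dim\Hom_G(Q,V)/\dim V$.

Let $\varphi_V$ be the Brauer character of $V$. For a virtual character $\chi$ put $\ell_V(\chi):=g^{-1}\sum_x\chi(x^{-1})\varphi_V(x)$, where $x$ runs over the $p$-regular elements of $G$. Then $|\ell_V(\chi(N))|\le\rk N\cdot\dim V$ for every lattice $N$, and $\ell_V(\chi(N))=\dim\Hom_G(N,V)$ if $N$ is projective \cite[\S18.1]{Serre}.

By Herbrand's theorem and \eqref{char}, we have $\chi(U_{L,S})=\sum_{v\in\Sigma}(\chi_{\rm reg}-\chi(Y_v))-1$. Since $\chi(Q_v)=\chi(Y_v)+\chi(\Lambda_v)$, it follows that
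\begin{equation}\label{charQ}
\chi(Q)=\sum_{v\in\Sigma}\bigl(\chi_{\rm reg}-\chi(Q_v)\bigr)-1-\chi(E)+\sum_{v\in T}\chi(\Lambda_v).
\end{equation}
Now $\Hom_G(Q_v,V)=\Hom_G(Y_v,V)=Z^1(\Gamma_v,V)$, so that
\[
\ell_V\bigl(\chi_{\rm reg}-\chi(Q_v)\bigr)=\dim H^0(\Gamma_v,V)-\dim H^1(\Gamma_v,V).
\]
For $v\notin S$ we have $\Gamma_v/I_v\cong\Z$, and the inflation-restriction sequence shows that this difference is $-\dim H^1(I_v,V)^{G_v}$. Applying $\ell_V$ to \eqref{charQ} therefore gives
\[
\frac{|\dim\Hom_G(Q,V)-\delta_V|}{\dim V}\le1+\rk E+g^2|T|\le1+10bg^6(1+h).
\]
Passing to the integer part changes the minimum by less than $1$, and the claim follows.
\end{proof}

\begin{examples}\
\begin{itemize}
\item[(i)] If $G$ is a $p$-group, then $\F_p$ is the only simple module, and so
\[
m_{L/K,S}=\sum_{v\in S}\bigl(1-d(G_v^{\rm ab})\bigr)-\sum_{v\in R_{L/K}\setminus S}d\bigl(I_v/[I_v,G_v]\bigr)+O(1+h_{L/K,S}).
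\]
If $G$ is also cyclic, the main term is the number of places in $S$ that split completely in $L$, minus $|R_{L/K}\setminus S|$. For the pairs considered in \cite{BLM} this recovers \cite[Cor.~5.1]{BLM}.

\item[(ii)] The error term has the right order of growth. Let $G$ be a non-trivial $p$-group, and take the pair given by Proposition \ref{realise}(i) for the trivial module $A=\F_p^r$. Then $h_{L/K,S}=r$, the main term is $|S|$, and $\rk U_{L,S}=g|S|-1$. The non-projective part of $U_{L,S}$ contains $r$ copies of the lattice representing $\F_p[-2]$. This lattice is non-zero and spans a free $\Q_p[G]$-module, so it has rank at least $g$. Hence $m_{L/K,S}<|S|-r$.
\end{itemize}
\end{examples}

\end{document}
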